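\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\treg}{treg}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
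\newcommand{\fy}{{\mathfrak y}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\ot}{\otimes}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}

\title[Backelin--Roos property and algebra retracts]{Backelin--Roos property and algebra retracts\\ of Koszul rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A ring has the Backelin--Roos property if it is the image of a complete intersection under a Golod homomorphism. Conca, Iyengar, Nguyen and R\"omer asked whether this property passes from a Koszul algebra to its algebra retracts. We prove that it does over every infinite field, and over a finite field after a finite extension. Under the same conditions, the property ascends and descends along regular linear forms and regular quadrics. The proof rests on a criterion in which no complete intersection has to be chosen: the homology of the Tate complex on all the defining quadrics must lie in the first two rows. Its essential ingredient is a Tor-vanishing theorem, which we deduce from the existence of big Cohen--Macaulay modules. We also treat Koszul local rings, and we show that the statement on retracts is false for non-Koszul algebras.
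\end{abstract}
\maketitle

\section{Introduction}
\label{sect_intro}

A successful way to study all free resolutions over a singular ring at once is to compare the ring with a complete intersection. The comparison works best when there is a surjective Golod homomorphism from a complete intersection onto the ring. As in \cite{CINR}, the ring is then said to have the \emph{Backelin--Roos property}. Such homomorphisms exist for complete local rings of small embedding codepth \cite{AKM} and for many Koszul algebras \cite{AMS,CINR,MM}. In the Koszul case their role is explained by the following result; see \cite[Proposition 5.8 and Theorem 5.9]{HI}, and \cite[Remark 3.1 and Proposition 3.4]{CINR} for the graded form.

\begin{thm}[Herzog, Iyengar]
\label{thm_HI}
Let $\varphi\colon Q\to R$ be a surjection of standard graded $k$-algebras that is bijective in degree $1$, where $Q$ is a complete intersection. The following are equivalent:
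\begin{enumerate}[\quad \rm (1)]
\item $R$ is Koszul and $\varphi$ is Golod;
\item $Q$ is defined by quadrics and $\reg_Q R\le 1$.
\end{enumerate}
When they hold, $R$ is absolutely Koszul, that is, each finitely generated graded $R$-module has finite linearity defect.
\end{thm}

Conca, Iyengar, Nguyen and R\"omer examined how the Backelin--Roos property of a Koszul algebra $R$ behaves under standard operations. Their table \cite[Remark 3.10]{CINR} leaves four entries about this property undecided: descent to $R/(\ell)$ for a regular linear form $\ell$, descent to $R/(q)$ for a regular quadric $q$, ascent from $R/(q)$, and descent to algebra retracts. They single out the last one.

\begin{quest}[{\cite[Question 3.11]{CINR}}]
\label{quest_CINR}
Let $R$ be a Koszul algebra with the Backelin--Roos property. Does every algebra retract of $R$ have this property?
\end{quest}

The closest earlier results are the following.
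\begin{enumerate}
\item Absolute Koszulness passes to algebra retracts \cite[Proposition 2.3]{CINR}, and more generally to quotient rings of linearity defect zero \cite[Theorem 5.2]{Ng15}.
\item Among Koszul algebras, the Backelin--Roos property ascends from $R/(\ell)$ to $R$ and is preserved by fibre products \cite[Lemma 3.7 and Theorem 3.8]{CINR}.
\item It descends to $R/(q)$ if $q$ lifts to a regular element of the given complete intersection \cite[Lemma 3.9]{CINR}.
\end{enumerate}

Our main result decides all four entries over infinite fields.

\begin{thm}[= Theorem \ref{thm_main}]
\label{thm_main_intro}
Let $R$ be a standard graded algebra over an infinite field.
\begin{enumerate}[\quad \rm (1)]
\item If $R$ is Koszul with the Backelin--Roos property, then so is every algebra retract of $R$. More generally, so is every graded quotient $R/L$ with $\reg_R(R/L)=0$.
\item Let $f\in R$ be a regular form of degree $1$ or $2$. Then $R$ is Koszul with the Backelin--Roos property if and only if $R/(f)$ is so.
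\end{enumerate}
\end{thm}

Over a finite field we obtain these conclusions only after a finite field extension; see Proposition \ref{prop_anyfield}.

The obstacle in Question \ref{quest_CINR} is easy to see. Write $R=S/I$ with $S$ a polynomial ring. One passes to a retract by setting some variables equal to zero, and a regular sequence of quadrics in $I$ need not remain regular. Its length may even exceed the codimension of the retract. Hence a new complete intersection has to be found.

Our approach resembles the method of Kien and Nguyen \cite{KN}. They build ideals one generator at a time along a \emph{weak Koszul filtration}, show that the resulting short exact sequences begin with Tor-vanishing maps, and use this to follow the linearity defect exactly along the whole chain. We work with flags of quadrics. To every subspace $W\subseteq I_2$, whether or not it is spanned by a regular sequence, we attach a number $\reg_W R$, the regularity of $R$ over the Koszul complex on $W$. We call $\treg R:=\reg_{I_2}R$ the \emph{Tate regularity} of $R$. The argument has three steps:
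\begin{enumerate}
\item \textbf{Step 1}: Removing one quadric. A general hyperplane of $W$ has the same invariant as $W$, unless $\reg_S R=\reg_W R+\dim W$.
\item \textbf{Step 2}: Tor-vanishing. The exceptional equality never holds if $\dim W>\codim R$. So we can descend from $I_2$ to a regular sequence without changing the invariant.
\item \textbf{Step 3}: Change of rings. The Tate regularity involves no choices, and it is easily tracked under the operations of Theorem \ref{thm_main_intro}.
\end{enumerate}

Step 2 is the heart of the paper. It uses Hochster's big Cohen--Macaulay modules, and for quadrics it extends a theorem of Bruns \cite{Br93} on products in Koszul homology. Steps 1 and 2 together give the following criterion.

\begin{thm}[See Theorem \ref{thm_charact}]
Let $R$ be a standard graded algebra over an infinite field. Then $R$ is Koszul with the Backelin--Roos property if and only if $\treg R\le 1$.
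\end{thm}

One consequence is that the property can be verified along a Koszul filtration, without exhibiting a complete intersection (Proposition \ref{prop_flag}). Another is a local version of Theorem \ref{thm_main_intro}(1), in which only the target is required to be Koszul.

\begin{thm}[= Theorem \ref{thm_local}]
Let $R'\to R$ be a surjection of noetherian local rings with infinite residue field. Assume that it is a retraction, or that its kernel belongs to a weak Koszul filtration of $R'$. If $R'$ has the Backelin--Roos property and $R$ is Koszul, then $R$ has the Backelin--Roos property.
\end{thm}

Without Koszulness, the answer to Question \ref{quest_CINR} changes.

\begin{thm}[See Theorem \ref{thm_example}]
Over every field there is an artinian standard graded algebra with $\mm^3=0$ that has the Backelin--Roos property, while one of its algebra retracts does not.
\end{thm}

\noindent\textbf{Organization.} Section \ref{sect_prelim} fixes the notation and lists the results we quote. Steps 1 and 2 occupy Sections \ref{sect_flags} and \ref{sect_vanishing}, and they are combined in Section \ref{sect_charact}. Section \ref{sect_graded} carries out Step 3 and proves Theorem \ref{thm_main_intro}. Local rings are the subject of Section \ref{sect_local}. Section \ref{sect_hypotheses} concerns finite fields and non-Koszul algebras, and the last section records what remains open.

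\section{Preliminaries}
\label{sect_prelim}

Except in Section \ref{sect_local}, $(R,\mm)$ is a standard graded algebra over a field $k$. We write $R=S/I$, where $S=k[x_1,\ldots,x_e]$, $\nn=(x_1,\ldots,x_e)$ and $I\subseteq\nn^2$. Put
\[
d=\dim R,\qquad c=\codim R=e-d,\qquad g=\dim_k I_2 .
\]
Unless stated otherwise, $R$-modules are graded and finitely generated, and algebra maps are graded. An algebra $R'$ is an \emph{algebra retract} of $R$ if the identity of $R'$ factors as $R'\to R\to R'$.

An element of homological degree $i$ and internal degree $j$ has \emph{bidegree} $(i,j)$ and lies in \emph{row} $j-i$. The regularity $\reg_R M$ is the supremum of the nonzero rows of $\Tor^R(M,k)$, and $R$ is Koszul if $\reg_R k=0$. We denote Poincar\'e series by $P^R_M(t)$ and Hilbert series by $H_R(t)$. A Koszul algebra satisfies $P^R_k(t)H_R(-t)=1$.

Let $\varphi\colon Q\to R$ be a surjection of standard graded algebras, or of local rings, whose kernel lies in the square of the maximal ideal. There is a coefficientwise inequality
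\begin{equation}
\label{eq_Serre}
P^R_k(t)\preccurlyeq \frac{P^Q_k(t)}{1-t(P^Q_R(t)-1)};
\end{equation}
see \cite[Proposition 3.3.2]{Avr98}. The map $\varphi$ is \emph{Golod} if equality holds. A standard graded algebra has the \emph{Backelin--Roos property} if it is the target of a Golod map from a standard graded complete intersection. The description of Golod maps by trivial Massey operations \cite{Avr86,Gu72} has the following two standard consequences.

\begin{prop}
\label{prop_Golod}
Let $\varphi\colon Q\to R$ be as above.
\begin{enumerate}[\quad \rm (1)]
\item If $\varphi$ is Golod, then any product of two elements of $\Tor^Q_{\ge 1}(R,k)$ is zero.
\item If $R$ has an ideal $\fa$ such that $\fa^2=0$ and $\Tor^Q_i(\fa,k)\to \Tor^Q_i(R,k)$ is surjective for all $i\ge1$, then $\varphi$ is Golod.
\end{enumerate}
\end{prop}

We use differential graded (DG) algebras and the adjunction of exterior and divided power variables as in \cite{Avr98}. Complexes are indexed homologically, and $\Sigma$ denotes the shift. Truncation gives the following well-known facts.

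\begin{rem}
\label{rem_truncation}
(1) Let $E$ be a non-negatively graded DG algebra and $M$ an $H_0(E)$-module. If $Y$ is a DG $E$-module with $H_i(Y)=0$ for $i>n$, then $H_i(\RHom_E(M,Y))=0$ for $i>n$.

(2) In the derived category of $S$, every morphism from a complex with homology in degrees $>n$ to a complex with homology in degrees $\le n$ is zero.
\end{rem}

Finally, a noetherian local ring containing a field has a big Cohen--Macaulay module. We apply this to $R_\mm$, in the following form.

\begin{thm}[Hochster \cite{Ho75}; see also {\cite[Chapter 8]{BH}}]
\label{thm_Hochster}
There is an $R$-module $B$, not necessarily graded or finitely generated, such that $\mm B\ne B$ and $H^j_\mm(B)=0$ for all $j<d$.
\end{thm}

\section{Flags of quadrics}
\label{sect_flags}

Let $K=S\langle \xi_1,\ldots,\xi_e \mid \partial \xi_i=x_i\rangle$ be the Koszul resolution of $k$, with $\xi_i$ of bidegree $(1,1)$. Define a $k$-linear map $z\colon S_2\to K_1$ by
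\begin{equation}
\label{eq_z}
z(x_ix_j)=x_j\xi_i \qquad \text{for $i\le j$},
\end{equation}
so that $\partial z(f)=f$. Let $W\subseteq I_2$ be a subspace with basis $f_1,\ldots,f_p$. Let
\[
E_W=S\langle X_1,\ldots,X_p\mid \partial X_i=f_i\rangle
\]
be the Koszul complex on $W$, with $X_i$ of bidegree $(1,2)$. Every $R$-module is a DG module over $E_W$ through the surjection $E_W\to R$. Following Tate \cite{Ta57}, adjoin divided power variables $T_i$ of bidegree $(2,2)$ to form
\[
U_W=(E_W\ot_S K)\langle T_1,\ldots,T_p\mid \partial T_i=z(f_i)-X_i\rangle .
\]
This is a semifree resolution of $k$ over $E_W$. Indeed, $E_W\ot_S K\to E_W\ot_S k=k\langle X\rangle$ is a quasi-isomorphism. Filtering by the degree in the $T_i$, we see that its extension $U_W\to k\langle X,T\mid \partial T_i=-X_i\rangle$ is one as well, and the target has homology $k$.

\begin{dfn}
For an $R$-module $M$, the \emph{Tate complex} of $M$ on $W$ is $C_W(M)=M\ot_{E_W}U_W$. Its homology is $\Tor^{E_W}(M,k)$. We write $H^s_W(M)$ for row $s$ of this homology, and put
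\[
\reg_W M=\sup\{s: H^s_W(M)\neq 0\},\qquad \treg R=\reg_{I_2}R .
\]
\end{dfn}

These numbers depend neither on the coordinates nor on the basis of $W$, and they are unchanged by field extensions. We have $\reg_0M=\reg_SM$. If $f_1,\ldots,f_p$ is a regular sequence and $Q=S/(f_1,\ldots,f_p)$, then $E_W\to Q$ is a quasi-isomorphism, whence
\begin{equation}
\label{eq_regQ}
\reg_WM=\reg_QM .
\end{equation}

Let $\Gamma(W)=k\langle T_1,\ldots,T_p\rangle$. It is the graded dual of the polynomial ring $\Pc=\Sym(W^*)$: the basis $\chi_1,\ldots,\chi_p$ dual to $f_1,\ldots,f_p$ acts by lowering the divided powers of $T_1,\ldots,T_p$, respectively. Since the $\xi_i$ and $T_i$ lie in row $0$, row $s$ of $C_W(M)$ is
\begin{equation}
\label{eq_rows}
C^s_W(M)=M_s\ot_k k\langle \xi_1,\ldots,\xi_e\rangle\ot_k\Gamma(W).
\end{equation}
The differential is $\partial^K+\sum_i z(f_i)\chi_i$. It is $\Pc$-linear and maps row $s$ to row $s+1$. Thus $C_W(-)$ is an exact functor to cochain complexes of $\Pc$-modules, with cohomology $H^s_W(-)$. The elements of $W^*$ are the operators of Gulliksen \cite{Gu74} and Eisenbud \cite{Ei80}; see \cite{AB00} for their treatment over Koszul complexes.

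\begin{lem}
\label{lem_step}
Let $M$ be a nonzero $R$-module and $W\subseteq I_2$ a subspace of dimension $p$.
\begin{enumerate}[\quad \rm (1)]
\item If $0\ne\chi\in W^*$ and $W'=\Ker\chi$, then $\reg_WM\le \reg_{W'}M\le \reg_WM+1$. For every integer $r\ge \reg_WM$, there is an isomorphism of $\Pc$-modules
\[
H^{r+1}_{W'}(M)\cong H^r_W(M)/\chi H^r_W(M).
\]
\item The number $r=\reg_WM$ is finite, $r\le \reg_SM\le r+p$, and
\[
H^{r+p}_0(M)\cong H^r_W(M)/(\chi_1,\ldots,\chi_p)H^r_W(M).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\chi$ is surjective on $\Gamma(W)$ with kernel $\Gamma(W')$. Hence there is an exact sequence of complexes of $\Pc$-modules
\[
0\to C_{W'}(M)\to C_W(M)\xrightarrow{\ \chi\ }C_W(M)\to 0,
\]
whose maps preserve rows. It induces exact sequences
\[
H^s_{W'}(M)\to H^s_W(M)\xrightarrow{\ \chi\ }H^s_W(M)\to H^{s+1}_{W'}(M)\to H^{s+1}_W(M).
\]
As $\chi$ lowers the homological degree by $2$, it is locally nilpotent. So it has a nonzero kernel on $H^s_W(M)$ whenever $H^s_W(M)\ne0$, and this proves the first inequality. The other assertions are read off from the same sequence.

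(2) Apply (1) successively to $\chi_p,\ldots,\chi_1$, and recall that $\reg_SM$ is finite.
\end{proof}

\begin{rem}
The analogy with \cite[Lemma 4.7]{KN} can be seen from the exact sequence of DG $E_W$-modules
\[
0\to \Sigma M(-2)\to E_W\ot_{E_{W'}}M\to M\to 0 .
\]
Applying $\Tor^{E_W}(-,k)$ to the middle term gives $\Tor^{E_{W'}}(M,k)$. Hence $\reg_{W'}M=\reg_WM$ precisely when the injective map is Tor-vanishing on the last nonzero row.
\end{rem}

The next result accomplishes Step 1.

\begin{prop}
\label{prop_general}
Assume that $k$ is infinite, $M\neq0$, and $\reg_SM<\reg_WM+\dim W$. Then $\reg_{\Ker\chi}M=\reg_WM$ for all $\chi$ in a nonempty Zariski open subset of $W^*\setminus\{0\}$.
\end{prop}

\begin{proof}
The hypothesis forces $W\ne 0$. Put $r=\reg_WM$, and let $N$ be the graded $k$-dual of $H^r_W(M)$. By \eqref{eq_rows}, $N$ is a subquotient of a free $\Pc$-module of finite rank, so it is finitely generated. The hypothesis and Lemma \ref{lem_step}(2) give $H^r_W(M)=(\chi_1,\ldots,\chi_p)H^r_W(M)$. Dually, $N$ has zero socle.

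Hence each of the finitely many associated primes of $N$ meets $W^*$ in a proper subspace. Any $\chi$ outside these subspaces is injective on $N$, and therefore surjective on $H^r_W(M)$. Lemma \ref{lem_step}(1) now gives $\reg_{\Ker\chi}M=r$.
\end{proof}

We shall also need to know the first rows of the homology of $C_W(R)$.

\begin{lem}
\label{lem_lowrows}
\begin{enumerate}[\quad \rm (1)]
\item For every $W\subseteq I_2$ we have $H^0_W(R)=k$, in bidegree $(0,0)$.
\item If $\treg R\le 1$, then $I$ is generated by quadrics.
\item Assume that a basis of $I_2$ has no linear syzygies. Then $H^1_{I_2}(R)=0$, and the map
\[
\textstyle\bigwedge^2 I_2\to H_2(R\ot_SK),\qquad f\wedge f'\mapsto [z(f)][z(f')],
\]
is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $E=E_W$ and $N=\Ker(E\to R)$. Then $H_0(N)=I/(W)$, and $H_i(N)=H_i(E)$ for $i\ge1$. The module $E_i$ is generated in degree $2i$, and $H_1(E)_2=0$. So $H(N)$ lies in rows $\ge n$, where $n=2$. The resolutions $U_W$ and $K$ have bases in row $0$. Filtering by the homological degree of the basis elements shows that $\Tor^E(N,k)$ and $\Tor^S(N,k)$ also lie in rows $\ge n$. For $(i,j)\ne(0,0)$ there is an injection
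\begin{equation}
\label{eq_inj}
\Tor^E_i(R,k)_j\hookrightarrow \Tor^E_{i-1}(N,k)_j,
\end{equation}
whose target lies in row $j-i+1$. This proves (1).

(2) We have $H_1(C_{I_2}(R))\cong I/(\nn I+I_2)$. A minimal generator of $I$ of degree $j\ge3$ would contribute to row $j-1\ge2$.

(3) Take $W=I_2$ in the proof of (1). Now $H_0(N)_2=0$, and $H_1(E)_3=0$ by hypothesis. Also $H_2(E)_4=0$, because the elements $f_iX_j-f_jX_i$ with $i<j$ are linearly independent. Hence we may take $n=3$, and \eqref{eq_inj} gives $H^1_{I_2}(R)=0$.

Moreover $\Tor^S_2(N,k)_4=0$, so the algebra map $H(E\ot_SK)\to H(R\ot_SK)$ is injective in bidegree $(2,4)$. Its source is the exterior algebra on the classes of $z(f_i)-X_i$, and these are sent to $[z(f_i)]$.
\end{proof}

\section{A Tor-vanishing theorem}
\label{sect_vanishing}

Fix a subspace $W\subseteq I_2$ of dimension $p$. Put $E=E_W$ and $\Lambda=k\ot_SE$. Thus $\Lambda$ is an exterior algebra on $p$ generators, with zero differential. Its top component $\Lambda_p$ is a DG submodule, and we have an exact sequence of DG $E$-modules
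\begin{equation}
\label{eq_socle}
0\to \Lambda_p\xrightarrow{\ \iota\ }\Lambda\to\Lambda/\Lambda_p\to0 .
\end{equation}

\begin{thm}
\label{thm_vanishing}
If $p>c$, then $\Tor^E(M,\iota)=0$ for every $R$-module $M$.
\end{thm}

\begin{proof}
The internal grading is ignored in this proof.

\textsf{Step 1:} We dualize the statement. For a DG $E$-module $Y$, let $Y^*=\Hom_k(Y,k)$. Adjunction gives a natural isomorphism $(M\ot^{\mathrm L}_EY)^*\simeq\RHom_E(M,Y^*)$. The multiplication of $\Lambda$ yields an $E$-linear isomorphism $\Lambda^*\cong\Sigma^{-p}\Lambda$, under which $\iota^*$ is a shift of the augmentation $\Lambda\to k$. Since $K\ot_SE\to\Lambda$ is a quasi-isomorphism, it suffices to prove that the augmentation
\[
\varepsilon\colon K\ot_SE\to k
\]
induces the zero map on the homology of $\RHom_E(M,-)$.

\textsf{Step 2:} We factor $\varepsilon$. Let $B$ be as in Theorem \ref{thm_Hochster}. Choose $b\in B\setminus\mm B$ and an $R$-linear map $B\to k$ that sends $b$ to $1$. Let $\beta\colon E\to B$ be the morphism of DG $E$-modules with $\beta(1)=b$. Then $\varepsilon$ is the composite of the $E$-linear morphisms
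\[
K\ot_SE\xrightarrow{K\ot\beta}K\ot_SB\to K\ot_Sk\to k,
\]
the last one being the projection onto degree $0$. It is therefore enough to show that $\RHom_E(M,K\ot\beta)$ is zero in the derived category of $S$.

Let $D$ be the \v{C}ech complex on $x_1,\ldots,x_e$, placed in homological degrees $0,\ldots,-e$. The projection $D\to S$ induces a quasi-isomorphism $K\ot_SD\ot_SY\to K\ot_SY$ for every DG $E$-module $Y$. As $K$ is a bounded complex of finite free $S$-modules, we get natural isomorphisms
\[
\RHom_E(M,K\ot_SY)\simeq K\ot_S\RHom_E(M,D\ot_SY).
\]
Thus it remains to see that the morphism
\[
\gamma\colon\RHom_E(M,D\ot_SE)\to\RHom_E(M,D\ot_SB)
\]
induced by $\beta$ is zero in the derived category of $S$.

\textsf{Step 3:} We locate the homology of both sides. There is a quasi-isomorphism $D\to\Sigma^{-e}J$, where $J=H^e_\nn(S)$ is an injective $S$-module. The self-duality $E\cong\Sigma^p\Hom_S(E,S)$ of the Koszul complex gives
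\[
D\ot_SE\simeq\Sigma^{p-e}\Hom_S(E,J)
\]
as DG $E$-modules. By adjunction, the source of $\gamma$ is isomorphic to $\Sigma^{p-e}\Hom_S(M,J)$. Its homology is concentrated in degree $p-e$.

On the other hand, $H_i(D\ot_SB)=H^{-i}_\mm(B)=0$ for $i>-d$. By Remark \ref{rem_truncation}(1), the target of $\gamma$ has homology only in degrees $\le -d$. The hypothesis $p>c$ says that $p-e>-d$. Hence $\gamma=0$ by Remark \ref{rem_truncation}(2), and the proof is complete.
\end{proof}

\begin{cor}
\label{cor_strict}
If $p>c$, then $\reg_SM<\reg_WM+p$ for every nonzero $R$-module $M$.
\end{cor}

\begin{proof}
Since $K\ot_SE$ is a semifree resolution of $\Lambda$, we have $\Tor^E(M,\Lambda)\cong\Tor^S(M,k)$. By Theorem \ref{thm_vanishing} and \eqref{eq_socle}, this bigraded space embeds in $\Tor^E(M,\Lambda/\Lambda_p)$. The DG module $\Lambda/\Lambda_p$ has a finite filtration whose factors are copies of $k$ in bidegrees $(i,2i)$ with $0\le i\le p-1$. Hence $\Tor^E(M,\Lambda/\Lambda_p)$ lies in rows $\le\reg_WM+p-1$.
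\end{proof}

\begin{rem}
For $M=R$, the map $\Tor^E(R,\iota)$ sends the generator of lowest degree to $\pm[z(f_1)]\cdots[z(f_p)]$. The vanishing of this product for $p>c$ is due to Bruns \cite{Br93}. Arguments that compare the local cohomology of a big Cohen--Macaulay module with the length of a complex are classical; see the survey \cite{IMSW}.
\end{rem}

\section{Characterization of Koszul algebras with the Backelin--Roos property}
\label{sect_charact}

We can now compute the smallest regularity that a module attains over a complete intersection of quadrics.

\begin{thm}
\label{thm_formula}
Assume that $k$ is infinite and $I$ is generated by quadrics. Let $M$ be a nonzero $R$-module and put $r=\reg_{I_2}M$. Then $\reg_SM\le r+c$. For each $0\le p\le c$ there is an equality
\[
\min_Q\ \reg_QM=\max\{r,\ \reg_SM-p\},
\]
where $Q$ runs through the quotients of $S$ by regular sequences of $p$ quadrics in $I$.
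\end{thm}

\begin{proof}
The inequality ``$\ge$'' follows from Lemma \ref{lem_step} and \eqref{eq_regQ}.

We first construct a flag $I_2=W_g\supset W_{g-1}\supset\cdots\supset W_c$ such that $\dim W_p=p$, the ideal $(W_p)$ has height $c$, and $\reg_{W_p}M=r$. Suppose that $W_p$ has been found and $p>c$. By Corollary \ref{cor_strict} and Proposition \ref{prop_general}, a general hyperplane $W'$ of $W_p$ satisfies $\reg_{W'}M=r$. The hyperplanes that generate an ideal of height $c$ form an open set, by semicontinuity of dimension. This set is nonempty, because by prime avoidance $W_p$ contains a regular sequence of length $c\le p-1$. As $k$ is infinite, some hyperplane $W_{p-1}$ meets both requirements.

A basis of $W_c$ is a regular sequence, and hence so is a basis of any subspace of $W_c$. Lemma \ref{lem_step}(2), applied to $W_c$, gives $\reg_SM\le r+c$. This settles the case $p=c$.

We continue the flag downwards. Assume that $p\ge1$ and $\reg_{W_p}M=\max\{r,\reg_SM-p\}$. If $r>\reg_SM-p$, then Proposition \ref{prop_general} provides a hyperplane with $\reg_{W_{p-1}}M=r$. Otherwise, every hyperplane has $\reg_{W_{p-1}}M\le\reg_SM-p+1$ by Lemma \ref{lem_step}(1). In both cases the lower bound is attained for $p-1$.
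\end{proof}

\begin{thm}
\label{thm_charact}
Assume that $k$ is infinite, and put $C=C_{I_2}(R)$. The following are equivalent:
\begin{enumerate}[\quad \rm (1)]
\item $R$ is Koszul with the Backelin--Roos property;
\item $\treg R\le1$;
\item $R$ is Koszul and
\begin{equation}
\label{eq_level2}
P^R_k(t)=\frac{(1+t)^e(1-t^2)^{-g}}{1-\sum_{i\ge1}\dim_kH_i(C)\,t^{i+1}} .
\end{equation}
\end{enumerate}
In this case, the least codimension of a graded complete intersection admitting a Golod map onto $R$ is $\max\{0,\reg_SR-1\}$. The implication $(1)\Longrightarrow(2)$ holds over every field.
\end{thm}

\begin{proof}
(1) $\Longrightarrow$ (2): By Theorem \ref{thm_HI} and \eqref{eq_regQ}, there is a subspace $W\subseteq I_2$ with $\reg_WR\le1$. Lemma \ref{lem_step}(1) gives $\treg R\le\reg_WR$.

(2) $\Longrightarrow$ (1): By Lemma \ref{lem_lowrows}(2), $I$ is generated by quadrics. Theorem \ref{thm_formula}, with $M=R$ and $p=c$, yields a complete intersection of quadrics $Q$ with $\reg_QR\le1$. Now apply Theorem \ref{thm_HI}. The same two theorems give the assertion about the least codimension.

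It remains to show that for a Koszul algebra, (2) is equivalent to \eqref{eq_level2}. Put $h_s(t)=\sum_i\dim_kH_i(C)_{i+s}\,t^i$. Only finitely many $h_s$ are nonzero. We have $h_0=1$ by Lemma \ref{lem_lowrows}(1), and the other $h_s$ have no constant term, as $H_0(C)=k$. Taking the Euler characteristic of $C$ in each internal degree, we get
\[
1+\sum_{s\ge1}(-t)^sh_s(t)=H_R(-t)\frac{(1+t)^e}{(1-t^2)^g}=\frac{(1+t)^e(1-t^2)^{-g}}{P^R_k(t)} .
\]
So \eqref{eq_level2} amounts to $\sum_{s\ge2}\bigl(t+(-t)^s\bigr)h_s(t)=0$. If some $h_s$ with $s\ge2$ is nonzero, the lowest term of this sum has a positive coefficient. Hence the sum vanishes exactly when $\treg R\le1$.
\end{proof}

\section{Theorem \ref{thm_main_intro} and flags of linear forms}
\label{sect_graded}

The two lemmas of this section hold over an arbitrary field.

\begin{lem}
\label{lem_linear}
Let $L$ be an ideal of $R$ generated by linear forms. Then
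\[
\treg(R/L)=\reg_{I_2}(R/L)\le\treg R+\reg_R(R/L).
\]
\end{lem}

\begin{proof}
Choose coordinates with $L=(x_{m+1},\ldots,x_e)R$. Then $\ovl R=R/L$ has the minimal presentation $k[x_1,\ldots,x_m]/\ovl I$, where a bar means setting $x_{m+1},\ldots,x_e$ equal to zero. Choose a basis $f_1,\ldots,f_g$ of $I_2$ such that $\ovl{f_1},\ldots,\ovl{f_h}$ is a basis of $\ovl I_2$ and $\ovl{f_i}=0$ for $i>h$. By \eqref{eq_z}, the elements $z(f)$ and $z(\ovl f)$ have the same image in $\ovl R\ot_SK$. Therefore
\[
C_{I_2}(\ovl R)\cong C_{\ovl I_2}(\ovl R)\ot_kk\langle\xi_{m+1},\ldots,\xi_e,T_{h+1},\ldots,T_g\rangle,
\]
where the first factor is formed over $k[x_1,\ldots,x_m]$. The second factor has zero differential and lies in row $0$. This proves the equality.

Let $F$ be the minimal graded free resolution of $\ovl R$ over $R$. Then $F\ot_RC_{I_2}(R)$ is quasi-isomorphic to $C_{I_2}(\ovl R)$. Filtering by the degree in $F$, we see that $H_n(C_{I_2}(\ovl R))$ has a filtration whose factors are subquotients of the modules $F_i\ot_RH_{n-i}(C_{I_2}(R))$. These vanish in degrees above $(i+\reg_R\ovl R)+(n-i+\treg R)$, and the inequality follows.
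\end{proof}

\begin{lem}
\label{lem_regular}
If $f\in R$ is a regular form of degree $1$ or $2$, then $\treg(R/(f))=\treg R$.
\end{lem}

\begin{proof}
Put $E=E_{I_2}$. Assume first that $\deg f=1$, and consider the exact sequence
\[
0\to R(-1)\xrightarrow{\ \cdot f\ }R\to R/(f)\to0 .
\]
Its injective map is Tor-vanishing over $E$, because $\nn$ annihilates $\Tor^E(R,k)$. Hence $\Tor^E(R/(f),k)$ is the sum of $\Tor^E(R,k)$ and its shift by the bidegree $(1,1)$. So $\reg_{I_2}(R/(f))=\treg R$, and Lemma \ref{lem_linear} finishes this case.

Assume that $\deg f=2$, and lift $f$ to $q\in S_2$. The space of quadrics defining $R/(f)$ is $I_2\oplus kq$, and its Koszul complex is $E'=E\langle X\mid\partial X=q\rangle$. This is semifree over $E$. Since $f$ is regular, the $E'$-linear map $R\ot_EE'\to R/(f)$ is a quasi-isomorphism. Consequently
\[
R/(f)\ot^{\mathrm L}_{E'}k\simeq(R\ot^{\mathrm L}_EE')\ot^{\mathrm L}_{E'}k\simeq R\ot^{\mathrm L}_Ek,
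\]
and these isomorphisms respect the bidegrees.
\end{proof}

We are ready to answer Question \ref{quest_CINR}.

\begin{thm}
\label{thm_main}
Assume that $k$ is infinite.
\begin{enumerate}[\quad \rm (1)]
\item If $R$ is Koszul with the Backelin--Roos property, then so is every algebra retract of $R$. More generally, so is every graded quotient $R/L$ with $\reg_R(R/L)=0$.
\item Let $f\in R$ be a regular form of degree $1$ or $2$. Then $R$ is Koszul with the Backelin--Roos property if and only if $R/(f)$ is so.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\reg_R(R/L)=0$, then $L$ is generated by linear forms. Lemma \ref{lem_linear} and Theorem \ref{thm_charact} give $\treg(R/L)\le\treg R\le1$. A second application of Theorem \ref{thm_charact} yields the conclusion. An algebra retract of a Koszul algebra $R$ has a linear resolution over $R$ by \cite[Proposition 2.3 and its proof]{CINR}, so it is of the form just treated.

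(2) Combine Lemma \ref{lem_regular} with Theorem \ref{thm_charact}.
\end{proof}

Part (1) applies to every ideal in a Koszul filtration in the sense of Conca, Trung and Valla \cite{CTV}. The short exact sequences attached to such a filtration can also be used in the opposite direction.

\begin{prop}
\label{prop_flag}
Assume that $e\ge1$ and that each colon ideal $L_i=(x_1,\ldots,x_{i-1})R:_Rx_i$ is generated by linear forms. Then
\[
\treg R\le1+\max_{1\le i\le e}\treg(R/L_i).
\]
In particular, if $k$ is infinite and each $R/L_i$ is a complete intersection of quadrics, then $R$ is Koszul with the Backelin--Roos property.
\end{prop}

\begin{proof}
Put $J_i=(x_1,\ldots,x_i)R$. The exact sequence
\[
0\to(R/L_i)(-1)\xrightarrow{\ \cdot x_i\ }R/J_{i-1}\to R/J_i\to0
\]
and Lemma \ref{lem_linear} give $\reg_{I_2}(R/J_{i-1})\le\max\{\treg(R/L_i)+1,\ \reg_{I_2}(R/J_i)\}$. Since $\reg_{I_2}k=0$, descending induction on $i$ proves the inequality. A complete intersection of quadrics has Tate regularity $0$ by \eqref{eq_regQ}, so the last assertion follows from Theorem \ref{thm_charact}.
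\end{proof}

\begin{ex}
Let $G$ be a graph on $\{1,\ldots,e\}$ in which each vertex $i$ has at most two neighbours larger than $i$. Every graph obtained by subdividing all edges of a finite graph can be labelled in this way. Let $I$ be generated by the monomials $x_ix_j$ with $i\ne j$ non-adjacent. Then $R/L_i$ is generated by $x_i$ and the variables of the larger neighbours of $i$, subject to at most one quadratic relation. Hence, over an infinite field, $R$ has the Backelin--Roos property and is absolutely Koszul.
\end{ex}

\section{Theorem \ref{thm_main_intro} in the local case}
\label{sect_local}

In this section $(R,\mm,k)$ is a noetherian local ring. It is \emph{Koszul} if $\gr_\mm(R)$ is a Koszul algebra; in that case $P^R_k(t)=P^{\gr_\mm(R)}_k(t)$ \cite{HI}. It has the \emph{Backelin--Roos property} if its completion is the target of a Golod map from a local complete intersection.

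Let $\pi^*(R)$ be the homotopy Lie algebra of $R$, whose enveloping algebra is $\Ext_R(k,k)$; see \cite[Chapter 10]{Avr98}. Graded subalgebras of free graded Lie algebras are free. We quote two results of Avramov.

\begin{thm}[{\cite{Avr86,Avr94}}]
\label{thm_Avramov}
\begin{enumerate}[\quad \rm (1)]
\item If $R$ has the Backelin--Roos property, then $\pi^{\ge3}(R)$ is free.
\item Let $C$ be obtained from the Koszul complex on $e$ minimal generators of $\mm$ by adjoining $g$ divided power variables that kill a basis of its first homology. If $\pi^{\ge3}(R)$ is free, then $C$ admits a trivial Massey operation and \eqref{eq_level2} holds.
\end{enumerate}
\end{thm}

Rings for which $\pi^{\ge3}(R)$ is free are called \emph{generalized Golod of level at most $2$} in \cite{Avr94}. For Koszul rings, we obtain the converse of (1).

\begin{prop}
\label{prop_local}
Let $R$ be a Koszul local ring with infinite residue field. The following are equivalent:
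\begin{enumerate}[\quad \rm (1)]
\item $R$ has the Backelin--Roos property;
\item $\pi^{\ge3}(R)$ is free;
\item $\gr_\mm(R)$ has the Backelin--Roos property.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $R$ is complete. Put $A=\gr_\mm(R)$. The implication (1) $\Longrightarrow$ (2) is Theorem \ref{thm_Avramov}(1).

(2) $\Longrightarrow$ (3): The algebra $\Ext_R(k,k)$ is generated in degree $1$, by \cite[Theorem 2.2 and Section 5]{Se13}. By Sj\"odin's computation \cite{Sj76} (see also \cite[Example 10.2.2]{Avr98}), its elements of degree $1$ satisfy the relations of the quadratic dual of $A$. That dual is $\Ext_A(k,k)$, so we get a surjection $\Ext_A(k,k)\to\Ext_R(k,k)$. It is bijective, because the Poincar\'e series agree.

On both sides, the homotopy Lie algebra is the Lie subalgebra generated in degree $1$. Hence $\pi^{\ge3}(A)\cong\pi^{\ge3}(R)$ is free. As $A$ is defined by quadrics, Theorem \ref{thm_Avramov}(2), applied at its graded maximal ideal, shows that $A$ satisfies condition (3) of Theorem \ref{thm_charact}.

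(3) $\Longrightarrow$ (1): Take a minimal Cohen presentation $R=S/I$. By Theorem \ref{thm_HI}, there is a Golod map $G\to A$, where $G$ is the quotient of $\gr(S)$ by a regular sequence of quadrics. These quadrics are the initial forms of elements $F_1,\ldots,F_p\in I$. Then $F_1,\ldots,F_p$ is a regular sequence, and $Q=S/(F_1,\ldots,F_p)$ has associated graded ring $G$. In particular $P^Q_k(t)=P^G_k(t)$.

A minimal graded free resolution of $A$ over $G$ lifts to a free resolution of $R$ over $Q$ (see \cite{Fr87}), so $P^Q_R(t)\preccurlyeq P^G_A(t)$. With \eqref{eq_Serre} we obtain
\[
P^R_k(t)\preccurlyeq\frac{P^Q_k(t)}{1-t(P^Q_R(t)-1)}\preccurlyeq\frac{P^G_k(t)}{1-t(P^G_A(t)-1)}=P^A_k(t)=P^R_k(t).
\]
Thus $Q\to R$ is Golod.
\end{proof}

Recall from \cite[Definition 4.4]{KN} that a \emph{weak Koszul filtration} of a local ring $(R',\mm')$ is a family $\Fc$ of proper ideals with three properties: it contains $(0)$ and $\mm'$; each $L\in\Fc$ satisfies $L\cap\mm'^2=\mm'L$; and each nonzero $L\in\Fc$ has the form $J+(x)$, where $J$ and $J:x$ belong to $\Fc$.

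\begin{thm}
\label{thm_local}
Let $R'\to R$ be a surjection of noetherian local rings with infinite residue field. Assume that it is a retraction, or that its kernel belongs to a weak Koszul filtration of $R'$. If $R'$ has the Backelin--Roos property and $R$ is Koszul, then $R$ has the Backelin--Roos property.
\end{thm}

\begin{proof}
We claim that the map is \emph{large}, meaning that $\Ext_R(k,k)\to\Ext_{R'}(k,k)$ is injective. For a retraction this follows from functoriality. In the other case, \cite[Lemma 4.7(1)]{KN} states that the connecting map
\[
\Tor^{R'}_i(k,R)\to\Tor^{R'}_{i-1}(\mm'/\mm'^2,R)\cong(\mm'/\mm'^2)\ot_k\Tor^{R'}_{i-1}(k,R)
\]
is injective for all $i\ge1$. The connecting maps are natural with respect to $R\to k$. By induction on $i$, it follows that $\Tor^{R'}_i(k,R)\to\Tor^{R'}_i(k,k)$ is injective for all $i$. This is equivalent to the claim, by \cite[Theorem 1.1]{Le80}.

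Hence $\pi^{\ge3}(R)$ is a subalgebra of $\pi^{\ge3}(R')$. The latter is free by Theorem \ref{thm_Avramov}(1), so the former is free too. Proposition \ref{prop_local} completes the proof.
\end{proof}

\section{Finite fields and non-Koszul algebras}
\label{sect_hypotheses}

We return to the graded notation of Section \ref{sect_prelim}, with $k$ arbitrary. Both results of this section come from one construction. Let $f_1,\ldots,f_g$ be a basis of $I_2$, let $y_1,\ldots,y_g$ be new variables, and put
\[
\wt Q=\frac{S[y_1,\ldots,y_g]}{(f_1-y_1^2,\ldots,f_g-y_g^2)},\qquad
\wt R=\frac{R[y_1,\ldots,y_g]}{(y_1,\ldots,y_g)(x_1,\ldots,x_e,y_1,\ldots,y_g)} .
\]
Then $\wt Q$ is a complete intersection of quadrics that maps onto $\wt R$, and $R$ is an algebra retract of $\wt R$. There is an exact sequence of $\wt R$-modules
\begin{equation}
\label{eq_tilde}
0\to\fy\to\wt R\to R\to0,\qquad\text{where }\fy=(y_1,\ldots,y_g)\wt R\cong k(-1)^g .
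\end{equation}
Let $\eta_i$ be the Koszul variable with $\partial\eta_i=y_i$. We have $z(f_i-y_i^2)=z(f_i)-y_i\eta_i$, and $y_i$ acts as zero on $R$. Computing with the Tate complex therefore gives
\begin{equation}
\label{eq_tildeTor}
\Tor^{\wt Q}(R,k)\cong H(C_{I_2}(R))\ot_kk\langle\eta_1,\ldots,\eta_g\rangle,
\end{equation}
where the second factor lies in row $0$.

\begin{prop}
\label{prop_anyfield}
Over an arbitrary field $k$, the following are equivalent:
\begin{enumerate}[\quad \rm (1)]
\item $\treg R\le1$;
\item $R$ is an algebra retract of a Koszul $k$-algebra with the Backelin--Roos property;
\item $R\ot_kl$ is Koszul with the Backelin--Roos property for some finite extension $l$ of $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Longrightarrow$ (2): By \eqref{eq_tilde} and \eqref{eq_tildeTor}, we have $\reg_{\wt Q}\wt R\le\max\{1,\treg R\}=1$. Apply Theorem \ref{thm_HI}.

(2) $\Longrightarrow$ (1): The first part of the proof of Theorem \ref{thm_main}(1), which bounds the Tate regularity of a retract, is valid over any field.

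(1) $\Longleftrightarrow$ (3): The Tate regularity is unchanged by field extensions, so (3) implies (1). Conversely, Theorem \ref{thm_charact} gives a suitable regular sequence of quadrics over the algebraic closure of $k$. Its coefficients lie in a finite extension of $k$.
\end{proof}

Together with Lemmas \ref{lem_linear} and \ref{lem_regular}, this shows that over a finite field the conclusions of Theorem \ref{thm_main} hold after a finite extension.

The next example uses quadrics without linear syzygies. For background on the homology of rings with $\mm^3=0$, see L\"ofwall \cite{Lo86}.

\begin{thm}
\label{thm_example}
Let $k$ be any field, $S=k[x_1,\ldots,x_8]$, and
\[
I=(x_1^2,\ldots,x_8^2,\ x_1x_2+x_3x_4,\ x_5x_6+x_7x_8)+\nn^3 .
\]
Then $\wt R$ has the Backelin--Roos property, but its algebra retract $R=S/I$ does not.
\end{thm}

\begin{proof}
\textsf{Step 1:} The ten quadrics have no linear syzygies. Indeed, multiply the two binomials by the eight variables and reduce modulo the squares. The resulting sixteen cubics are nonzero and involve pairwise disjoint sets of monomials. So a linear syzygy can involve only the squares, which have none. Hence Lemma \ref{lem_lowrows}(3) applies to $R$.

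\textsf{Step 2:} The map $\wt Q\to\wt R$ is Golod. Let $\fa=\fy\oplus R_2$, an ideal of $\wt R$ with $\fa^2=0$. Since $\wt R_3=0$, the Tate complex that computes $\Tor^{\wt Q}(\wt R,k)$ has only the rows $0,1,2$.

Row $0$ has no homology in positive homological degree, by Lemma \ref{lem_lowrows}(1). Row $1$ of $\Tor^{\wt Q}(R,k)$ is zero by \eqref{eq_tildeTor} and Lemma \ref{lem_lowrows}(3). So \eqref{eq_tilde} shows that every class in row $1$ of $\Tor^{\wt Q}(\wt R,k)$ is represented by a cycle with coefficients in $\fy$. Every cycle in row $2$ has coefficients in $R_2$. Therefore Proposition \ref{prop_Golod}(2) applies.

\textsf{Step 3:} Suppose that $Q\to R$ is Golod, where $Q=S/(h_1,\ldots,h_p)$ for a homogeneous regular sequence in $I$. Then $p\le8$. Let $W$ be the span of those $h_a$ that are quadrics. As $\dim I_2=10$, there are $f,f'\in I_2$ that are linearly independent modulo $W$.

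Put $K^R=R\ot_SK$. By Tate's resolution \cite{Ta57}, the algebra $\Tor^Q(R,k)$ is the homology of $K^R\langle T_1,\ldots,T_p\rangle$. Here $T_a$ has bidegree $(2,\deg h_a)$, its boundary lies in $K^R_1$, and $\partial T_a=z(h_a)$ if $h_a$ is a quadric. By Proposition \ref{prop_Golod}(1), we can write
\[
z(f)z(f')=\partial\Bigl(w+\sum_av_aT_a\Bigr),
\]
where $w\in K^R_3$, and $v_a\in K^R_1$ has internal degree $4-\deg h_a$. Comparing the coefficients of $T_a$ shows that each $v_a$ is a cycle.

There are no nonzero cycles in $K^R_1$ of internal degree at most $1$, so $v_a=0$ unless $h_a$ is a quadric. In that case $[v_a]=[z(u_a)]$ for some $u_a\in I_2$. Thus
\[
[z(f)][z(f')]=-\sum_{\deg h_a=2}[z(u_a)][z(h_a)]\qquad\text{in }H_2(K^R).
\]
Lemma \ref{lem_lowrows}(3) gives $f\wedge f'\in I_2\wedge W$. This contradicts the choice of $f$ and $f'$.
\end{proof}

\section{Questions and remarks}

By Proposition \ref{prop_anyfield}, the case of Question \ref{quest_CINR} in which the field is finite and no extension is allowed is equivalent to the following descent problem. We have not solved it.

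\begin{quest}
Let $R$ be a Koszul algebra over a finite field $k$. If $R\ot_kl$ has the Backelin--Roos property for a finite extension $l$ of $k$, does $R$ have it?
\end{quest}

The table in \cite[Remark 3.10]{CINR} also concerns absolute Koszulness. Descent along regular linear forms was established in \cite{Ng15}. Theorem \ref{thm_main}(2) gives descent along regular quadrics for algebras with the Backelin--Roos property, but our method does not reach the general case.

\begin{quest}[{\cite[Remark 3.10]{CINR}}]
If $R$ is absolutely Koszul and $q$ is a regular quadric, is $R/(q)$ absolutely Koszul?
\end{quest}

Finally, the ring $R$ of Theorem \ref{thm_example} is a retract of a ring with the Backelin--Roos property, so $\pi^{\ge3}(R)$ is free. What prevents it from having the property is that too many products survive in its Koszul homology.

\begin{quest}
Which non-Koszul rings with $\pi^{\ge3}(R)$ free have the Backelin--Roos property?
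\end{quest}

\end{document}
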